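\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\title{The singular limit of bistable slow-fast reaction-diffusion systems beyond transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\ep}{\varepsilon}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\oQ}{{\overline Q}}
\newcommand{\oO}{{\overline\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\maketitle

\begin{abstract}
We study a reaction-diffusion equation coupled, at each spatial point, to a fast bistable ordinary differential equation. Gurevich and Tikhomirov conjectured that its singular limit is the equation with spatially distributed relay hysteresis. We prove, in any dimension, that for a Baire-generic spatial distribution of the thresholds the conjecture holds for all times, with no transversality assumption on the data. For constant thresholds, it holds for transverse solutions; under strict transversality we obtain the optimal rate, $\ep^{2/3}$ for quadratic folds. Under positive feedback, it holds globally for all but countably many shifts of the data. Under negative feedback, we follow increasing solutions through their tangencies with a threshold. Either they cross it and the conjecture holds, or a vanishing perturbation of the thresholds leads to an obstacle problem with an explicit mixture of the two phases.
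\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{eqIntro}
u_t=\Delta u+f(u,v),\qquad \ep v_t=g(u,v),
\end{equation}
in which the curve $g=0$ is S-shaped. As $\ep\to0$, one expects $v$ to follow a stable branch of this curve and to jump to the other one when $u$ reaches a fold. The result is a reaction-diffusion equation with a relay at every point, a type of model introduced for bacterial growth in~\cite{HJ}.

For ordinary differential equations, this limit is classical~\cite{MR,Krejci}. For~\eqref{eqIntro}, it was conjectured by Gurevich and Tikhomirov~\cite[Appendix~A]{GT} and listed as open in~\cite{CGT}. The obstruction lies in the limit problem. With a set-valued relay, it has solutions~\cite{Alt,Visintin}, but these works give no uniqueness. With the true relay, existence and uniqueness were proved as long as the solution is \emph{transverse}, that is, meets the thresholds with a nonzero gradient (see~\cite{GST,GT} and, for higher dimensions,~\cite{CGT}). Transversality is lost, for instance, when a local maximum of $u$ rises to the upper threshold. The phase boundary may then fail to be a continuous graph~\cite{ATU}, and simulations of~\eqref{eqIntro} show fine oscillations of $v$, called rattling~\cite{GTlattice}.

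The singular limit for transverse data is the subject of Curran's dissertation~\cite{Curran}. We have not been able to compare hypotheses with that work, and we claim no priority for convergence near a single transverse front. A fast equation leading to continuous hysteresis was treated in~\cite{FM}. We know of no convergence theorem for~\eqref{eqIntro} past the loss of transversality, and such theorems are our main goal. We work in any dimension, with arbitrary measurable initial phases, and allow the folds to be shifted by a function $\theta(x)$. The results are as follows.
\begin{enumerate}
\item For a generic continuous $\theta$, the hysteresis problem has a unique global solution for all initial data, and the slow-fast solutions converge to it (Theorem~\ref{tGeneric}). No sign of the feedback is assumed.
\item For $\theta=0$, the conjecture holds on the whole interval of transversality. For strictly transverse solutions, we find the optimal rate (Theorem~\ref{tTransverse}).
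\item If $f_v\ge0$, it holds for all times and all but countably many constant shifts of the initial function (Theorem~\ref{tPositive}).
\item If $f_v<0$ and the solution is initially increasing in time, the outcome depends on the sign of $f$ after the jump (Theorem~\ref{tNegative}). If it is positive, the conjecture holds through all tangencies. If it is negative, a vanishing imperfection of amplitude much larger than $\ep^{2/3}|\ln\ep|$ (for quadratic folds) selects an obstacle problem. The volume fraction of the phases is then the one observed numerically for lattice rattling in~\cite{GTlattice}.
\end{enumerate}
We do not identify the limit in the last regime when the imperfection is absent. This case, and more generally negative feedback with constant thresholds and arbitrary nontransverse data, remains open.

Our method is to describe the relay by a level-set function, namely the output of the play operator. The relation between relay and play is classical~\cite{BS}. All limits of~\eqref{eqIntro} obey the relay law off the zero set of this function. On that set, they may mix the phases or follow the unstable branch, so the task is to show that it is thin. The idea of excluding fat level sets comes from the theory of front propagation~\cite{BSS}. Our stability lemma extends the Green function argument of~\cite{GT}.

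Section~\ref{secSetting} contains the definitions and the main results. In Sec.~\ref{secFast}, we study the fast equation and prove compactness. The theorems are proved in Secs.~\ref{secStab}--\ref{secNeg}. Appendix~\ref{secOpt} shows that the rate cannot be improved.

\section{Setting of the problem}\label{secSetting}

\subsection{Functional spaces}

Let $\Omega\subset\bbR^d$, $d\ge1$, be a bounded domain with smooth boundary, and let $Q_T=\Omega\times(0,T)$. Fix $q>d+2$ and $0<\gamma<1-(d+2)/q$. We write $\|\cdot\|$ for the supremum norm and $X$ for the space of functions from $W_q^{2-2/q}(\Omega)$ with zero normal derivative. All parabolic equations carry the homogeneous Neumann condition.

We use the following facts about the problem $u_t=\Delta u+h$, $u|_{t=0}=\phi$ (see~\cite{LSU,Iv}). For $\phi\in X$ and $h\in L_\infty(Q_T)$,
\begin{equation}\label{eqLin}
\|u\|_{W_q^{2,1}(Q_T)}+\|u\|_{C^\gamma(\oQ_T)}+\|\nabla u\|_{C^\gamma(\oQ_T)}\le C\big(\|\phi\|_X+\|h\|_{L_q(Q_T)}\big).
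\end{equation}
The Green function $G(x,y,t)$ is nonnegative, symmetric in $x,y$, and has integral $1$ in $y$. For $0<t\le T$,
\begin{equation}\label{eqGreen}
G(x,y,t)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad \int_\Omega|G_t(x,y,t)|\,dy\le C/t .
\end{equation}
When convenient, we extend $u$ in $x$ to $\bbR^d$ by a fixed linear operator that preserves the H\"older bounds in~\eqref{eqLin}.

\subsection{Slow-fast system}

The following condition is assumed throughout.

\begin{condition}\label{condg}
\begin{enumerate}
\item The functions $f$ and $g$ are smooth, $|f(u,v)|\le C(1+|u|+|v|)$, and $g(u,v)=a(u,v)(u-\Gamma(v))$ with smooth $a>0$ and $\Gamma$.
\item There are $v_-<v_+$ such that $\Gamma'<0$ on $(v_-,v_+)$ and $\Gamma'>0$ outside $[v_-,v_+]$. Moreover, $|\Gamma(v)|\ge c|v|$ for large $|v|$.
\item The zeros $v_\pm$ of $\Gamma'$ have order at most $n-1$, where $n\ge2$.
\end{enumerate}
\end{condition}

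The standard example is $g=u+v-v^3$, with $n=2$. Put
$$
\beta=\Gamma(v_-)>\alpha=\Gamma(v_+),\qquad \sigma=1-1/n,\qquad \rho_\ep=\ep^{1/(1+\sigma)}=\ep^{n/(2n-1)}.
$$
The stable branches $H_1:(-\infty,\beta]\to(-\infty,v_-]$ and $H_2:[\alpha,\infty)\to[v_+,\infty)$ are the increasing inverses of $\Gamma$. By item~3, on bounded sets, all three branches of $\Gamma^{-1}$ are H\"older continuous with exponent $1/n$, and
\begin{equation}\label{eqH}
H_1'(w)\le C(\beta-w)^{-\sigma},\qquad H_2'(w)\le C(w-\alpha)^{-\sigma}.
\end{equation}
We also write $F_j(u)=f(u,H_j(u))$.

Given $\theta\in C(\oO)$, $\phi\in X$, and a bounded measurable $v_0$, we study the problem
\begin{equation}\label{eqSF}
u^\ep_t=\Delta u^\ep+f(u^\ep,v^\ep),\qquad \ep v^\ep_t=g(u^\ep-\theta,v^\ep),\qquad (u^\ep,v^\ep)|_{t=0}=(\phi,v_0).
\end{equation}
From now on, $w=u-\theta$, $w^\ep=u^\ep-\theta$, and so on. Since $vg(w,v)<0$ for $|v|\ge C(1+|w|)$, we have $|v^\ep(x,t)|\le\|v_0\|+C(1+\max_{\oQ_t}|w^\ep|)$. By Gronwall's inequality, the solution is global and is bounded on each $\oQ_T$ uniformly in $\ep$.

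\subsection{Hysteresis}

An \emph{initial configuration} is a measurable $\xi_0:\oO\to\{1,2\}$ such that $\xi_0=1$ where $\phi-\theta\le\alpha$ and $\xi_0=2$ where $\phi-\theta\ge\beta$. The basins of the two branches are separated by the graph of the function $\Gamma_*$ equal to $\beta$ for $v\le v_-$, to $\Gamma$ on $[v_-,v_+]$, and to $\alpha$ for $v\ge v_+$. We call $v_0$ \emph{compatible} with $(\phi,\xi_0)$ if, almost everywhere,
$$
\phi-\theta<\Gamma_*(v_0)\ \text{ where }\xi_0=1,\qquad \phi-\theta>\Gamma_*(v_0)\ \text{ where }\xi_0=2 .
$$
For example, $v_0=H_{\xi_0}(\phi-\theta)$ is compatible. Any $v_0$ with $\phi-\theta\ne\Gamma_*(v_0)$ a.e.\ is compatible with some $\xi_0$.

The \emph{configuration} $\xi(x,t)$ equals $\xi_0(x)$ if $w(x,\cdot)$ takes neither of the values $\alpha,\beta$ on $(0,t]$. Otherwise, it equals $1$ or $2$ according as the last of these values was $\alpha$ or $\beta$. The hysteresis problem is
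\begin{equation}\label{eqHyst}
u_t=\Delta u+f(u,H_\xi(u-\theta)),\qquad u|_{t=0}=\phi .
\end{equation}
Its \emph{solution} is a function $u\in W_q^{2,1}(Q_T)$ satisfying the initial and boundary conditions and, almost everywhere, the equation.

Next, we recall the \emph{play operator}. Let $w\in C[0,T]$, and let $p(0)$ be either $w(0)-\beta$ or $w(0)-\alpha$. If the oscillation of $w$ on $[s,t]$ is at most $\beta-\alpha$, we set
\begin{equation}\label{eqPlay}
p(t)=\text{the point of }\Big[\max_{[s,t]}w-\beta,\ \min_{[s,t]}w-\alpha\Big]\text{ nearest to }p(s).
\end{equation}
The composition of the projections onto two intersecting intervals is the projection onto their intersection. Hence~\eqref{eqPlay} defines a continuous function $p$ on $[0,T]$, and $w-\beta\le p\le w-\alpha$.

\begin{lemma}\label{lPlay}
\begin{enumerate}
\item If $\tilde w-w\ge c$ on $[s,t]$ and $\tilde p(s)-p(s)\ge c$, then $\tilde p(t)-p(t)\ge c$. In particular, $|\tilde p(t)-p(t)|\le\max\{|\tilde p(s)-p(s)|,\max_{[s,t]}|\tilde w-w|\}$.
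\item The sign $(+,-,0)$ of $p(t)$ depends only on $w|_{[s,t]}$ and the sign of $p(s)$.
\item If $p(t)\ge\mu>0$, there is $s\in[0,t]$ such that $w\ge\alpha+\mu$ on $[s,t]$ and either $w(s)\ge\beta+\mu$, or $s=0$ and $p(0)\ge\mu$. A symmetric statement holds if $p(t)\le-\mu$.
\item Split $[0,t]$ into consecutive intervals $J_0,\dots,J_N$, on each of which the oscillation of $w$ is at most $\beta-\alpha$. Then there are $k$ and $r\in J_k$ such that $p(t)=p(r)$ and
$$
p(r)=w(r)-\beta=\max_{J_k}w-\beta\qquad\text{or}\qquad p(r)=w(r)-\alpha=\min_{J_k}w-\alpha .
$$
\end{enumerate}
\end{lemma}
\proof Items 1 and 2 hold for one projection, and hence in general. If the projection~\eqref{eqPlay} is at least $\mu$, then $\min w-\alpha\ge\mu$, and either $\max w-\beta\ge\mu$ or $p(s)\ge\mu$. Going backward in time gives item~3. For item~4, take the last interval $J_k$ at whose endpoints $p$ has different values. If $p$ has increased, it ends at $\max_{J_k}w-\beta$, and we take for $r$ a maximum point of $w$. If it has decreased, we take a minimum point. If there is no such interval, take $k=0$, $r=0$.
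\endproof

For $u\in C(\oQ_T)$, let $p_1(x,\cdot)$ and $p_2(x,\cdot)$ be the outputs for the input $w(x,\cdot)$ that start from $w(x,0)-\beta$ and $w(x,0)-\alpha$, respectively. They are continuous on $\oQ_T$. The \emph{level-set function} of $u$ is
$$
p(x,t)=p_{\xi_0(x)}(x,t).
$$
Note that $p(x,0)<0$ if $\xi_0(x)=1$, and $p(x,0)>0$ otherwise. By item~3 of Lemma~\ref{lPlay}, $\xi=2$ where $p>0$ and $\xi=1$ where $p<0$.

\begin{definition}
A function $u\in W_q^{2,1}(Q_T)$ satisfying the initial and boundary conditions is a \emph{relaxed solution} of~\eqref{eqHyst} if, at almost every point, $u_t-\Delta u=f(u,v)$ for some $v$ such that
$$
v=H_1(w)\ \text{ if }p<0,\qquad v=H_2(w)\ \text{ if }p>0,\qquad H_1(w)\le v\le H_2(w)\ \text{ if }p=0 .
$$
Problem~\eqref{eqHyst} is \emph{determinate} in $Q_T$ if it has exactly one relaxed solution and the set $\{p=0\}$ of this solution has measure zero.
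\end{definition}

Every solution is a relaxed solution, and the converse holds if $\{p=0\}$ has measure zero. Thus a determinate problem has exactly one solution. By Gronwall's inequality and~\eqref{eqLin}, the norms in~\eqref{eqLin} of all relaxed solutions are bounded in terms of $T$, $\|\phi\|_X$, and $\|\theta\|$.

\subsection{Main results}

We say that the \emph{hysteresis limit holds in $Q_T$} if problem~\eqref{eqHyst} is determinate there and, for every compatible $v_0$, its solution satisfies
\begin{equation}\label{eqConv}
u^\ep\to u\ \text{ in }W_q^{2,1}(Q_T),\qquad v^\ep\to H_\xi(u-\theta)\ \text{ in }L_q(Q_T)\qquad(\ep\to0).
\end{equation}

\begin{theorem}\label{tGeneric}
There is a dense $G_\delta$ subset of $C(\oO)$ such that, for every $\theta$ in it, the hysteresis limit holds for all $T>0$, all $\phi\in X$, and all initial configurations $\xi_0$.
\end{theorem}

Now let $\theta=0$. Item~1 below is the transversality condition of~\cite{GT}. Item~2 forbids the simultaneous switching of a set of positive measure.

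\begin{definition}\label{defTr}
A solution $u$ is \emph{transverse} if, for each $t\in[0,T)$:
\begin{enumerate}
\item whenever $\nabla u(x,t)=0$ and $u(x,t)=\beta$ (respectively, $\alpha$), one has $\xi(\cdot,t)=2$ (respectively, $1$) near $x$;
\item the set $\{x: u(x,t)\in\{\alpha,\beta\},\ p(x,t)=0\}$ has measure zero.
\end{enumerate}
Let $E_j$ be the closure of $\{\xi_0=j\}$. A relaxed solution is \emph{strictly transverse} if $\nabla u\ne0$ on the compact set
$$
S=\bigcup_{j=1,2}\big\{(x,t)\in E_j\times[0,T]:\ p_j(x,t)=0,\ u(x,t)\in\{\alpha,\beta\}\big\}.
$$
\end{definition}

If item~1 holds at $t=0$, then $\nabla u\neq0$ on $S\cap\{t=0\}$. By compactness, every relaxed solution is then strictly transverse for a short time.

\begin{theorem}\label{tTransverse}
Let $\theta=0$.
\begin{enumerate}
\item If~\eqref{eqHyst} has a transverse solution or a strictly transverse relaxed solution $u$ in $Q_T$, then the hysteresis limit holds in $Q_T$.
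\item If $u$ is strictly transverse, $\phi\in X\cap W^2_\infty(\Omega)$, and $v_0=H_{\xi_0}(\phi)$, then
$$
\|u^\ep-u\|_{C(\oQ_T)}+\sup_{t\le T}\|v^\ep-H_\xi(u)\|_{L_1(\Omega)}\le C\ep^{n/(2n-1)} .
$$
The exponent is optimal \textup(see Appendix~\textup{\ref{secOpt})}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tPositive}
Let $f_v\ge0$. Fix $\theta\in C(\oO)$, $\phi\in X$, and a bounded measurable $v_0$. For all but countably many $c\in\bbR$, the function $v_0$ is compatible with $(\phi+c,\xi_0^c)$ for some initial configuration $\xi_0^c$, and the hysteresis limit holds for these data for all $T>0$.
\end{theorem}

\begin{theorem}\label{tNegative}
Let $f_v<0$. Assume that $\phi\in X\cap W^2_\infty(\Omega)$, $\phi<\beta$ on $\oO$, $\Delta\phi+F_1(\phi)\ge c>0$, $\xi_0\equiv1$, and $v_0\le v_-$. Let $T>0$ be arbitrary.
\begin{enumerate}
\item If $F_2(\beta)>0$, then the hysteresis limit holds in $Q_T$ for $\theta=0$.
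\item Let $F_2(\beta)<0<F_1(\beta)$. In~\eqref{eqSF}, take $\theta=\theta_\ep(x)=\delta_\ep\dist(x_1/\delta_\ep,\mathbb Z)$, where
$$
\delta_\ep\to0,\qquad \frac{\delta_\ep}{\ep^{n/(2n-1)}|\ln\ep|}\to\infty .
$$
Then $u^\ep$ converges uniformly on $\oQ_T$ to the solution $\bar u$ of the obstacle problem
\begin{equation}\label{eqObst}
\max\{\bar u_t-\Delta\bar u-F_1(\bar u),\ \bar u-\beta\}=0,\qquad \bar u|_{t=0}=\phi .
\end{equation}
Moreover, for every continuous $\psi$, weakly-$*$ in $L_\infty(Q_T)$,
$$
\psi(v^\ep)\rightharpoonup
\begin{cases}
\psi(H_1(\bar u)) &\text{on }\{\bar u<\beta\},\\
(1-\lambda)\psi(H_1(\beta))+\lambda\psi(H_2(\beta)) &\text{on }\{\bar u=\beta\},
\end{cases}
\qquad \lambda=\frac{F_1(\beta)}{F_1(\beta)-F_2(\beta)} .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
If, in item~2, $F_1>0$ on $[\min\phi,\beta]$, then comparison with a spatially constant solution shows that $\bar u\equiv\beta$ after a finite time. The source term then vanishes, so $\bar u$ does not solve~\eqref{eqHyst}. For the FitzHugh--Nagumo nonlinearities $f=A-v$, $g=u+v-v^3$, item~1 applies if $A>2/\sqrt3$. Item~2 applies if $-1/\sqrt3<A<2/\sqrt3$, with $\lambda=(1+\sqrt3A)/3$.
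\end{remark}

\section{The fast equation and compactness}\label{secFast}

Let $w(t)$ be continuous, and let $v(t)$ solve $\ep v'=g(w,v)$, with $|w|,|v|\le R$. The sign of $g$ shows that
\begin{equation}\label{eqBarrier}
v\ge v_+\text{ is preserved while }w>\alpha,\qquad v\le v_-\text{ is preserved while }w<\beta .
\end{equation}

\begin{lemma}\label{lPass}
There is $C_0=C_0(R)$ with the following property. Let $y\in\bbR$, $\rho>0$, $\tau=C_0\ep\rho^{-\sigma}$, and $w\ge y+\rho$ on $[t-\tau,t]$. If $\Gamma\le y$ on $[b,c]$ and $v(t-\tau)\ge b$, then $v(t)\ge c$. In particular,
\begin{itemize}
\item[\textup{(a)}] $v(t)\ge H_2(y)$ if $y\ge\beta$;
\item[\textup{(b)}] $v(t)\ge H_2(y)$ if $y\ge\alpha$ and $v(t-\tau)\ge v_+$;
\item[\textup{(c)}] $v(t)\ge H_1(y)$ if $y\le\beta$.
\end{itemize}
Symmetrically, if $w\le y-\rho$ on $[t-\tau,t]$, then
\begin{itemize}
\item[\textup{(a$'$)}] $v(t)\le H_1(y)$ if $y\le\alpha$;
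\item[\textup{(b$'$)}] $v(t)\le H_1(y)$ if $y\le\beta$ and $v(t-\tau)\le v_-$;
\item[\textup{(c$'$)}] $v(t)\le H_2(y)$ if $y\ge\alpha$.
\end{itemize}
\end{lemma}
\proof While $v\in[b,c]$, we have $\ep v'\ge a_0(\rho+|y-\Gamma(v)|)$, where $a_0=a_0(R)>0$. So $v$ crosses no level of $[b,c]$ downward. The set $\{v\in[-R,R]:|y-\Gamma(v)|\le r\}$ has measure at most $Cr^{1/n}$. Hence the time spent in $[b,c]$ is at most
$$
\frac{\ep}{a_0}\int_{-R}^R\frac{dv}{\rho+|y-\Gamma(v)|}\le\frac{\ep}{a_0}\int_0^\infty\frac{Cr^{1/n}\,dr}{(\rho+r)^2}<C_0\ep\rho^{-\sigma}.
$$
\endproof

\begin{proposition}\label{pCompact}
Let $\theta$ be fixed and $v_0$ compatible. Then the family $u^\ep$ is precompact in $C(\oQ_T)$, and its limit points as $\ep\to0$ are relaxed solutions. In particular, relaxed solutions always exist. If~\eqref{eqHyst} is determinate, then the hysteresis limit holds.
\end{proposition}
\proof 1. Precompactness follows from~\eqref{eqLin}. Let $u^\ep\to u$ along a sequence. Fix $t>0$ and a point $x$ at which the compatibility inequality holds. We omit $x$ from the notation.

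2. Suppose that $p(t)>0$. We claim that there is $s'<t$ such that $v^\ep\ge v_+$ on $[s',t]$ for small $\ep$. Take $s$ from item~3 of Lemma~\ref{lPlay}. If $s>0$, then $w>\beta$ near $s$, and (a) gives $v^\ep(s')\ge v_+$ for $s'<s$ close to $s$. If $s=0$, then $\xi_0=2$, and so $w(0)>\Gamma_*(v_0)$. If $v_0<v_+$, then $\Gamma\le\Gamma_*(v_0)$ on $[v_0,v_+]$, and Lemma~\ref{lPass} shows that $v^\ep$ reaches $v_+$ in time $O(\ep)$. In all cases, the claim follows from~\eqref{eqBarrier}.

Now (b) and (c$'$), with $y=w(t)\mp2\rho$ and arbitrarily small fixed $\rho$, yield $v^\ep(t)\to H_2(w(t))$. Similarly, $v^\ep(t)\to H_1(w(t))$ if $p(t)<0$. If $p(t)=0$, then $\alpha\le w(t)\le\beta$, and (c), (c$'$) show that all limit points of $v^\ep(t)$ lie in $[H_1(w(t)),H_2(w(t))]$.

3. The image of the last interval under $f(u,\cdot)$ is a closed interval. Therefore, the weak limit $u_t-\Delta u$ of $f(u^\ep,v^\ep)$ belongs to it a.e.\ on $\{p=0\}$, and $u$ is a relaxed solution. If the problem is determinate, the whole family converges and $v^\ep\to H_\xi(w)$ a.e. Dominated convergence and~\eqref{eqLin} give~\eqref{eqConv}.
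\endproof

\section{Proof of Theorems~\ref{tGeneric} and~\ref{tTransverse}}\label{secStab}

\subsection{Stability}

Let $\eta\ge0$. We call a level-set function $p$ \emph{$\eta$-thin} with constant $\Lambda$ if
\begin{equation}\label{eqThin}
\int_{\{y\in\Omega:\,|p(y,s)|\le\delta\}}G(x,y,t)\,dy\le\Lambda\delta t^{-1/2}\qquad\text{for all }\delta\ge\eta,\ x\in\Omega,\ s\in[0,T],\ t\in(0,T].
\end{equation}
Integrating in $x$, we then obtain
\begin{equation}\label{eqMeas}
|\{y:|p(y,s)|\le\delta\}|\le C\delta,\qquad\delta\ge\eta .
\end{equation}
We will verify~\eqref{eqThin} by the following consequence of~\eqref{eqGreen}. If a measurable set $E\subset\Omega$ meets each line parallel to a fixed vector in a set of length at most $\ell$, then
\begin{equation}\label{eqStrip}
\int_EG(x,y,t)\,dy\le C\ell t^{-1/2}.
\end{equation}
For $K\ge1$, put $\Psi(\rho,p)=1$ if $|p|\le K\rho$, and $\Psi(\rho,p)=\rho|p|^{-\sigma}$ otherwise.

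\begin{lemma}\label{lStab}
Let $p$ be $\eta$-thin. Let $z\in W_q^{2,1}(Q_T)$ satisfy the Neumann condition, $\|z(\cdot,0)\|\le\eta$, and
\begin{equation}\label{eqMis}
|z_t-\Delta z|\le K\Psi(\rho(t),p)\ \text{ a.e.},\qquad\text{where }\rho(t)=\eta+\max_{\oQ_t}|z| .
\end{equation}
Then $\|z\|\le C\eta$, where $C=C(K,\Lambda,T,\sigma)$.
\end{lemma}
\proof For $|p|>K\rho$, we have $|p|^{-\sigma}\le1+\sigma\int_{\min(K\rho,1)}^1\delta^{-1-\sigma}\mathbf 1_{\{|p|\le\delta\}}\,d\delta$. Since $\sigma<1$, inequality~\eqref{eqThin} gives
\begin{equation}\label{eqPot}
\int_\Omega G(x,y,t)\Psi(\rho,p(y,s))\,dy\le C\rho t^{-1/2},\qquad\rho\ge\eta .
\end{equation}
By Duhamel's formula and the monotonicity of $\rho$,
$$
\rho(t)\le2\eta+C\int_0^t(t-s)^{-1/2}\rho(s)\,ds .
$$
The singular Gronwall inequality completes the proof.
\endproof

\begin{lemma}\label{lTwo}
Let $u$ and $\tilde u$ be relaxed solutions with the same $\theta,\phi,\xi_0$. If the level-set function $p$ of $u$ is $\eta$-thin, then $\|\tilde u-u\|\le C\eta$. In particular, the problem is determinate if $p$ is $0$-thin.
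\end{lemma}
\proof Put $z=\tilde u-u$. By Lemma~\ref{lPlay}, $|\tilde p-p|\le\rho(t)$. If $p>2\rho$, then $\tilde p\ge p/2$, so both solutions use the branch $H_2$, and $w-\alpha\ge p$, $\tilde w-\alpha\ge p/2$. By~\eqref{eqH}, their source terms differ by at most $C\rho p^{-\sigma}$. The case $p<-2\rho$ is symmetric, and the source terms are bounded everywhere. Thus~\eqref{eqMis} holds, with $K$ depending only on the a priori bounds. It remains to apply Lemma~\ref{lStab} and~\eqref{eqMeas}.
\endproof

\subsection{Proof of Theorem~\ref{tGeneric}}

1. For $m\in\mathbb N$, let $U_m$ be the set of $\theta\in C(\oO)$ with the following property. For all $T\le m$, $\|\phi\|_X\le m$, and all $\xi_0$, any two relaxed solutions differ by at most $1/m$, and each of them satisfies $|\{p=0\}|\le1/m$. If $\theta$ belongs to every $U_m$, then the problem is determinate for all data. By Proposition~\ref{pCompact} and Baire's theorem, it suffices to show that the interior of $U_m$ is dense.

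2. Fix $m$ and a smooth $\theta_1$ with bounded gradient on $\bbR^d$. Consider all relaxed solutions with $T\le m$, $\|\phi\|_X\le m$, and $\|\theta-\theta_1\|\le1$. They are uniformly H\"older continuous, and their extensions satisfy $|\nabla u|\le K_0$ for a common $K_0$. Set
$$
\theta_0(x)=\theta_1(x)+\frac{K_0+\|\nabla\theta_1\|+1}{l}\dist(lx_1,\mathbb Z).
$$
We fix $l$ so large that $\|\theta_0-\theta_1\|$ is as small as we wish and less than $1/2$.

3. Let $\|\theta-\theta_0\|\le\eta\le1/2$, and let $u$ be one of these relaxed solutions for this $\theta$. Let $p^0$ be defined like $p$, with the same $\xi_0$ but with the input $u-\theta_0$. Then $|p-p^0|\le\eta$. Fix $s$, and split $[0,s]$ into intervals $J_k$ on which every $u(y,\cdot)$ oscillates by at most $\beta-\alpha$. Their number can be bounded independently of $u$ and $s$. By item~4 of Lemma~\ref{lPlay}, $p^0(y,s)$ equals one of the numbers
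$$
\max_{J_k}u(y,\cdot)-\theta_0(y)-\beta,\qquad\min_{J_k}u(y,\cdot)-\theta_0(y)-\alpha .
$$
In each slab $i<2ly_1<i+1$, $i\in\mathbb Z$, these functions are monotone in $y_1$ with slope at least $1$ in absolute value. Only finitely many slabs meet $\Omega$. For $\delta\ge\eta$, the set $\{|p(\cdot,s)|\le\delta\}\subset\{|p^0(\cdot,s)|\le2\delta\}$ therefore meets each line parallel to the $y_1$-axis in a set of length at most $C\delta$.

By~\eqref{eqStrip}, $p$ is $\eta$-thin, with a constant independent of $\eta$, $\theta$, and $u$. Lemma~\ref{lTwo} and~\eqref{eqMeas} now show that the ball of radius $\eta$ about $\theta_0$ lies in $U_m$ if $\eta$ is small. \qed

\subsection{Proof of Theorem~\ref{tTransverse}}

1. We show that the level-set function of a strictly transverse relaxed solution is $0$-thin. By compactness, there are $\delta_0,c>0$ such that $|\nabla u|\ge2c$ on
$$
S'=\bigcup_{j=1,2}\big\{(x,t)\in E_j\times[0,T]:\ |p_j|\le\delta_0,\ \dist(u,\{\alpha,\beta\})\le\delta_0\big\}.
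$$
Cover $\oO$ by finitely many balls $B$ and split $[0,T]$ into intervals $I_k$ so that, on each $B\times I_k$, the oscillation of $u$ is at most $\beta-\alpha$ and that of $\nabla u$ is at most $c$. If $B\times I_k$ meets $S'$, then $\partial_eu\ge c$ on it for some unit vector $e$.

Fix $s$ and $\delta\le\delta_0$, and put $J_k=I_k\cap[0,s]$. Let $y\in B$ and $|p(y,s)|\le\delta$. Item~4 of Lemma~\ref{lPlay} provides $k$ and $r\in J_k$ such that $(y,r)\in S'$ and
$$
\Big|\max_{J_k}u(y,\cdot)-\beta\Big|\le\delta\qquad\text{or}\qquad\Big|\min_{J_k}u(y,\cdot)-\alpha\Big|\le\delta .
$$
Both the maximum and the minimum increase in $B$ along $e$ with slope at least $c$. Hence $\{|p(\cdot,s)|\le\delta\}$ is covered by a bounded number of sets to which~\eqref{eqStrip} applies with $\ell=2\delta/c$. For $\delta>\delta_0$, inequality~\eqref{eqThin} is trivial. By Lemma~\ref{lTwo}, the problem is determinate.

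2. Now let $u$ be a transverse solution and $\tilde u$ any relaxed solution. Put $N(t)=\{x:p(x,t)=0\}$. Let $t_0$ be the supremum of those $t\in[0,T]$ for which $\tilde u=u$ on $\oQ_t$ and $|N(s)|=0$ for all $s<t$. Suppose that $t_0<T$.

First, $|N(t_0)|=0$. Indeed, $N(0)$ is empty. If $t_0>0$, $x\in N(t_0)$, and $\alpha<u(x,t_0)<\beta$, then~\eqref{eqPlay} shows that $x\in N(s)$ for some rational $s<t_0$. The other points of $N(t_0)$ form a null set by item~2 of Definition~\ref{defTr}.

Restart the problem at $t_0$ with the data $u(\cdot,t_0)$, $\xi(\cdot,t_0)$. For $x\notin N(t_0)$, the restarted level-set functions of $u$ and $\tilde u$ have the same signs as the original ones, by item~2 of Lemma~\ref{lPlay}. So $u$ and $\tilde u$ are relaxed solutions of the restarted problem. By item~1 of Definition~\ref{defTr}, $u$ is strictly transverse for this problem for a short time. Step~1 and~\eqref{eqMeas} give $\tilde u=u$ and $|N(t)|=0$ on a time interval beyond $t_0$, a contradiction. Together with Proposition~\ref{pCompact}, this proves item~1.

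3. Let the assumptions of item~2 hold. We show that $u$ is Lipschitz continuous in $t$. The function $u-\phi$ solves the heat equation with a bounded source, so $\|u(\cdot,s)-\phi\|\le Cs$. Put $z(x,t)=u(x,t+s)-u(x,t)$ and $\eta=Cs$. Item~1 of Lemma~\ref{lPlay} gives first $|p(x,s)-p(x,0)|\le\eta$ and then $|p(x,t+s)-p(x,t)|\le\eta+\max_{\oQ_t}|z|$. As in Lemma~\ref{lTwo}, we obtain~\eqref{eqMis}. Hence $\|z\|\le L_0s$ for some $L_0$.

4. Extend $u$, $u^\ep$, and $v^\ep$ to $t<0$ by their initial values. The fast equation still holds there, since $g(\phi,v_0)=0$. Fix $(x,t)$ and put
$$
\rho=\rho_\ep+\max_{\oQ_t}|u^\ep-u|,\qquad \tau=C_0\ep\rho^{-\sigma}\le C_0\rho,\qquad K_1=2+L_0C_0 .
$$
On each interval $[r-\tau,r]$ with $r\le t$, we have $|u^\ep-u(r)|\le K_1\rho-\rho$. Thus Lemma~\ref{lPass} applies there with $y=u(r)\mp K_1\rho$. We claim that
\begin{equation}\label{eqTrack}
H_2(u(t)-K_1\rho)\le v^\ep(t)\le H_2(u(t)+K_1\rho)\qquad\text{if }\mu:=p(t)\ge2K_1\rho .
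\end{equation}
The upper bound is (c$'$). For the lower bound, take $s$ from item~3 of Lemma~\ref{lPlay}. Then $u^\ep>\alpha$ on $[s,t]$, and there are three cases.
\begin{itemize}
\item If $s=0$, then $\xi_0=2$ and $v_0\ge v_+$. We use~\eqref{eqBarrier} and (b).
\item If $s>0$ and $s\ge t-\tau$, then $u(t)-K_1\rho\ge\beta+\mu-L_0\tau-K_1\rho\ge\beta$. We use (a).
\item If $0<s<t-\tau$, then (a) gives $v^\ep(s)\ge v_+$. We use~\eqref{eqBarrier} and (b).
\end{itemize}
Since $u(t)-\alpha\ge\mu$, it follows from~\eqref{eqTrack} and~\eqref{eqH} that $|v^\ep-H_2(u)|\le C\rho\mu^{-\sigma}$. The case $p(t)\le-2K_1\rho$ is symmetric. Therefore, for a suitable $K$,
\begin{equation}\label{eqSource}
|v^\ep-H_\xi(u)|+|f(u^\ep,v^\ep)-f(u,H_\xi(u))|\le K\Psi(\rho,p).
\end{equation}
Lemma~\ref{lStab} with $\eta=\rho_\ep$ yields $\|u^\ep-u\|\le C\rho_\ep$. Finally, integrating~\eqref{eqPot} in $x$ gives $\int_\Omega\Psi(\rho,p)\,dy\le C\rho$, which proves the estimate for $v^\ep$. \qed

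\section{Proof of Theorem~\ref{tPositive}}\label{secPos}

1. Put $\xi_0^c=2$ where $\phi+c-\theta>\Gamma_*(v_0)$ or $\phi+c-\theta\ge\beta$, and $\xi_0^c=1$ elsewhere. This is an initial configuration, and it is nondecreasing in $c$. The sets $\{\phi+c-\theta=\Gamma_*(v_0)\}$ are pairwise disjoint. Hence they are null, and $v_0$ is compatible, for all but countably many $c$.

2. Let $u$ and $\tilde u$ be relaxed solutions corresponding to $c<\tilde c$. We claim that $\tilde u>u$ and $\tilde p>p$ on $\oQ_T$. Initially, both differences are at least $\tilde c-c$. As long as $\tilde u>u$, Lemma~\ref{lPlay} gives $\tilde p>p$. Then $\tilde v\ge v$, as the following cases show:
\begin{itemize}
\item if $p\ge0$, then $\tilde p>0$ and $v\le H_2(w)\le H_2(\tilde w)=\tilde v$;
\item if $p<0<\tilde p$, then $v\le v_-<v_+\le\tilde v$;
\item if $p<0$ and $\tilde p\le0$, then $v=H_1(w)\le H_1(\tilde w)\le\tilde v$.
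\end{itemize}
Since $f_v\ge0$, we get $(\partial_t-\Delta)(\tilde u-u)\ge-L(\tilde u-u)$, where $L$ bounds $|f_u|$. So $\tilde u-u\ge(\tilde c-c)e^{-Lt}$, and the strict inequality is never lost.

3. Fix a rational $T$ and a point of $\oQ_T$. Consider the open interval between the infimum and the supremum of the values at this point of all relaxed solutions with a given $c$. By step~2, these intervals are pairwise disjoint, so only countably many are nonempty. Using a countable dense set of points, we see that the relaxed solution is unique for all but countably many $c$. The sets $\{p=0\}$ of these solutions are pairwise disjoint by step~2, so all but countably many are null. Discarding the exceptional $c$ for all rational $T$, we obtain determinacy for those $T$ and, by continuity, for all $T$. Proposition~\ref{pCompact} completes the proof. \qed

\section{Proof of Theorem~\ref{tNegative}}\label{secNeg}

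Below, $L$ bounds $|f_u|$ on a bounded set containing all values that occur.

\begin{lemma}\label{lComp}
Let $u^1,u^2\in W_q^{2,1}(Q_T)$ satisfy the Neumann condition and
$$
u^1_t-\Delta u^1\le f(u^1,v^1),\qquad u^2_t-\Delta u^2\ge f(u^2,v^2)
$$
with bounded $v^1,v^2$. Let $\eta\ge0$. If $u^1-u^2\le\eta$ at $t=t_*$ and $v^1\ge v^2$ a.e.\ on $\{u^1-u^2>\eta,\ t>t_*\}$, then $u^1-u^2\le\eta e^{Lt}$ for $t\ge t_*$.
\end{lemma}
\proof Put $Z=u^1-u^2-\eta e^{Lt}$. Since $f_v<0$, we have $Z_t-\Delta Z\le LZ$ on $\{Z>0,\ t>t_*\}$. Multiply by $Z_+$ and apply Gronwall's inequality.
\endproof

1. \emph{A problem without memory.} Let $H$ be the monotone graph equal to $H_1(w)$ for $w<\beta$, to $[H_1(\beta),H_2(\beta)]$ for $w=\beta$, and to $H_2(w)$ for $w>\beta$. Consider
\begin{equation}\label{eqIncl}
\bar u_t-\Delta\bar u=f(\bar u,\bar v),\qquad\bar v\in H(\bar u-\theta),\qquad\bar u|_{t=0}=\phi .
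\end{equation}
A solution is obtained by mollifying $H$ and passing to the limit with the help of~\eqref{eqLin}. It is unique by Lemma~\ref{lComp}. We denote it by $\bar u_\theta$ and write $\bar u=\bar u_0$. The same lemma gives $\|\bar u_\theta-\bar u\|\le e^{LT}\|\theta\|$.

For small $\|\theta\|$, the function $\phi$ is a stationary subsolution, so $\bar u_\theta(\cdot,s)\ge\phi$. Comparing $\bar u_\theta$ with its time shifts, we see that $\bar u_\theta$ is nondecreasing in $t$. Note also that $\bar u_t-\Delta\bar u=0$ a.e.\ on $\{\bar u=\beta\}$.

2. \emph{Proof of item 1.} On $\{\bar u=\beta\}$, the right-hand side of~\eqref{eqIncl} is at least $F_2(\beta)>0$. So this set is null. Let $u$ be a relaxed solution. Its $v$ satisfies $v\ge\min H(u)$, and hence $u\le\bar u$ by Lemma~\ref{lComp}.

If $\bar u(x,t)<\beta$, then $u(x,s)<\beta$ for all $s\le t$, because $\bar u$ is nondecreasing. Therefore, $p(x,t)<0$ and $v=H_1(u)\le\bar v$. If $\bar u(x,t)>\beta$, then $v\le H_2(\bar u)=\bar v$. Thus $v\le\bar v$ a.e., and Lemma~\ref{lComp} gives $u\ge\bar u$. So $u=\bar u$ and, by monotonicity, $p=\bar u-\beta$. The problem is determinate, and Proposition~\ref{pCompact} applies.

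3. \emph{Proof of item 2.} The constant $\beta$ is a supersolution of~\eqref{eqIncl} with $\theta=0$. Hence $\bar u\le\beta$, and $\bar u$ solves~\eqref{eqObst}. Write $\bar u^\ep,\bar v^\ep$ for the solution of~\eqref{eqIncl} with $\theta=\theta_\ep$, and put
$$
\bar w^\ep=\bar u^\ep-\theta_\ep,\qquad z=u^\ep-\bar u^\ep,\qquad\rho=\rho_\ep|\ln\ep|,\qquad\tau=C_0\ep\rho^{-\sigma}=C_0\rho_\ep|\ln\ep|^{-\sigma}.
$$
By step~1 and~\eqref{eqLin}, $\bar u^\ep\to\bar u$ and $\nabla\bar u^\ep\to\nabla\bar u$ uniformly. In what follows, $\ep$ is small.

3.1. \emph{Upper bound.} The function $u^\ep-\phi$ solves the heat equation with a uniformly bounded source. By Duhamel's formula and the second estimate in~\eqref{eqGreen}, $u^\ep(x,\cdot)$ oscillates by at most $C\tau|\ln\tau|\le\rho$ on intervals of length $\tau$. Items (a) and (c) of Lemma~\ref{lPass}, with $y=w^\ep(x,t)-2\rho$, give
$$
v^\ep\ge\min H(w^\ep-2\rho),\qquad t\ge\tau .
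$$
Hence $v^\ep\ge\bar v^\ep$ where $z>2\rho$ and $t\ge\tau$. For $t\le\tau$, we have $|z|\le C\tau\le\rho$. By Lemma~\ref{lComp}, $z\le C_1\rho$ in $Q_T$.

3.2. \emph{Lower bound.} Let $t\ge\tau$ and $y=\bar w^\ep(x,t)+(C_1+1)\rho$. Since $\bar w^\ep$ is nondecreasing, $w^\ep(x,s)\le y-\rho$ for \emph{all} $s\le t$. If $y\le\beta$, then $v^\ep\le v_-$ on $[0,t]$ by~\eqref{eqBarrier}, and (b$'$) gives $v^\ep\le H_1(y)$. If $\bar w^\ep(x,t)>\beta$, then (c$'$) gives $v^\ep\le H_2(y)$. Thus $v^\ep\le\bar v^\ep+C\rho^{1/n}$ outside the set
$$
A_\ep=\{t<\tau\}\cup A'_\ep,\qquad A_\ep'=\{\beta-(C_1+1)\rho<\bar w^\ep\le\beta\}.
$$
Consequently,
\begin{equation}\label{eqLow}
z_t-\Delta z\ge-L|z|-C\rho^{1/n}-C\mathbf 1_{A_\ep}.
\end{equation}

3.3. \emph{The set $A_\ep$ is small.} On $\{\bar u=\beta\}$, we have $\nabla\bar u=0$, because $\beta$ is the maximum of $\bar u$ and the Neumann condition holds. Since $\bar u\ge\beta-o(1)$ on $A'_\ep$, it follows that $|\nabla\bar u^\ep|\le1/2$ within distance $\delta_\ep$ of $A'_\ep$. Fix $t$ and consider a segment of length $\delta_\ep/2$, parallel to the $x_1$-axis, on which $\theta_\ep$ is affine. If it meets $A'_\ep$, then $\bar w^\ep$ is monotone on it with slope at least $1/2$ in absolute value. So it meets $A'_\ep$ in a set of length at most $C\rho$. Hence
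$$
|A_\ep|\le C(\tau+\rho/\delta_\ep)\to0 .
$$
Multiplying~\eqref{eqLow} by the negative part $z_-$ and using Gronwall's inequality, we get $z_-\to0$ in $L_2(Q_T)$. By step~3.1 and equicontinuity, $z\to0$ uniformly. Thus $u^\ep\to\bar u$.

3.4. \emph{The fast variable.} By~\eqref{eqLow}, the negative part of $z_t-\Delta z$ tends to zero in $L_1(Q_T)$. Its integral equals $\int_\Omega z(x,T)\,dx$ and also tends to zero. So $z_t-\Delta z\to0$ in $L_1(Q_T)$. Since $f_v<0$, we obtain $v^\ep-\bar v^\ep\to0$ in $L_1(Q_T)$.

On $\{\bar u<\beta\}$, we have $\bar v^\ep\to H_1(\bar u)$ pointwise. Let $\chi^\ep$ be the indicator of $\{\bar w^\ep>\beta\}$. On $\{\bar u=\beta\}\setminus A_\ep$, we have
$$
\psi(\bar v^\ep)=(1-\chi^\ep)\psi(H_1(\beta))+\chi^\ep\psi(H_2(\beta))+o(1)
$$
for every continuous $\psi$. Take $\psi=f(\beta,\cdot)$. The functions $f(\bar u^\ep,\bar v^\ep)$ converge weakly to $\bar u_t-\Delta\bar u$, which vanishes a.e.\ on $\{\bar u=\beta\}$. Therefore, $\chi^\ep\rightharpoonup\lambda$ on this set, and the assertion follows for every $\psi$. \qed

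\appendix

\section{Optimality of the rate}\label{secOpt}

The error in Theorem~\ref{tTransverse} comes from the classical delay at a fold~\cite{MR}. We show that a moving front transmits this delay to $u^\ep$.

\begin{proposition}\label{pOpt}
In the setting of item~$2$ of Theorem~\textup{\ref{tTransverse}}, let the zero $v_-$ of $\Gamma'$ have order exactly $n-1$, and let $F_1(\beta)\ne F_2(\beta)$. Suppose that $u(x_0,t_0)=\beta$ and that $p=u-\beta$ and $u_t\ge c>0$ near $(x_0,t_0)\in Q_T$. Then $\liminf_{\ep\to0}\rho_\ep^{-1}\|u^\ep-u\|>0$.
\end{proposition}
\proof 1. Write $\rho=\rho_\ep$, $h^\ep=f(u^\ep,v^\ep)$, and $h=f(u,H_\xi(u))$. Suppose that $\|u^\ep-u\|=o(\rho)$ along a sequence. For $x$ near $x_0$, let $t(x)$ be the moment near $t_0$ at which $u=\beta$. Put $J=[t(x)-K'\rho,t(x)+K'\rho]$, where $K'$ is a large constant. By~\eqref{eqSource}, for $t\notin J$ near $t_0$,
\begin{equation}\label{eqOut}
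|h^\ep-h|\le C\rho|t-t(x)|^{-\sigma}.
\end{equation}

2. On $J$, we have $u^\ep=\beta+O(\rho)$ and, by Lemma~\ref{lPass}, $v_--o(1)\le v^\ep\le H_2(\beta)+o(1)$. At the left end of $J$, the counterpart of~\eqref{eqTrack} for $p<0$ gives $v^\ep\le v_-$. By~\eqref{eqBarrier}, this persists until the moment $t(x)-o(\rho)$. While $v^\ep\in[v_-,v_-+\rho^{1/n}]$, its speed is at most $C\rho/\ep$. Crossing this interval therefore takes time at least $\ep\rho^{-\sigma}/C=\rho/C$. Hence $v^\ep=v_-+o(1)$ on $J$ up to the moment $t(x)+c_1\rho$, where $c_1>0$.

On the other hand, during $J$, the function $v^\ep$ spends only time $O(\ep)=o(\rho)$ in any fixed compact subinterval of $(v_-,H_2(\beta))$. Thus, uniformly in $x$,
\begin{equation}\label{eqIn}
\int_J(h^\ep-h)\,dt=(F_1(\beta)-F_2(\beta))D+o(\rho),\qquad D=D(x,\ep)\ge c_1\rho .
\end{equation}

3. For small $\kappa>0$, take a smooth $\omega(t)$ with values in $[0,1]$, equal to $1$ for $|t-t_0|\le\kappa$ and to $0$ for $|t-t_0|\ge2\kappa$. Take a smooth $\zeta(x)\ge0$ with integral $1$, supported so close to $x_0$ that $|t(x)-t_0|<\kappa/2$ on its support. By~\eqref{eqOut} and~\eqref{eqIn},
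$$
\Big|\int_{Q_T}(h^\ep-h)\zeta\omega\,dx\,dt\Big|\ge\big(c_1|F_1(\beta)-F_2(\beta)|-C\kappa^{1-\sigma}-o(1)\big)\rho .
$$
But $h^\ep-h=(\partial_t-\Delta)(u^\ep-u)$, so integration by parts shows that the left-hand side is $o(\rho)$. This is a contradiction for small $\kappa$.
\endproof

\begin{remark}
The hypotheses on $u$ in Proposition~\ref{pOpt} can be met. Let $\phi\in X$ be smooth, and let $\beta$ be a regular value of $\phi$ attained only inside $\Omega$. Put $\xi_0=2$ exactly where $\phi\ge\beta$, and $f=A+v$. For large $A$ and small $T$, the solution is strictly transverse and $\Delta\phi+h\ge2c>0$. Hence $u(\cdot,s)-\phi\ge2cs$. By step~3 of the proof of Theorem~\ref{tTransverse}, Duhamel's formula, and~\eqref{eqPot},
$$
u(x,t+s)-u(x,t)\ge2cs-Cs\sqrt t .
$$
So $u_t\ge c$ for small $t$, and $p=u-\beta$ on $\{\xi_0=1\}$. Any $x_0$ with $\phi(x_0)$ slightly less than $\beta$ will do.
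\end{remark}

\end{document}
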